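# The superpotential in F-theory: finiteness up to automorphisms, and theta functions of $E_8$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $X\to B$ be a smooth elliptic Calabi–Yau 4-fold with a section. Its F-theory superpotential is a sum over certain rigid vertical divisors, and this sum can be infinite. We show that these divisors form finitely many orbits under the biregular automorphisms of $X$.

We then determine when the sum is infinite, and what it is. If $X$ is not birational to a finite quotient of a product, an infinite superpotential always comes from a rational elliptic surface acting on $X$ by translations. Apart from finitely many terms, it is a finite sum of theta functions of a sublattice of $E_8$. Thus the modularity found by Donagi, Grassi and Witten in one example is the general rule. The exception for quotients of products is necessary.

## §0. Outline of the paper

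Let $\pi:X\to B$ be a smooth elliptic Calabi–Yau 4-fold with a section (1.0). Witten [W] showed that the non-perturbative superpotential of F-theory on $X$ comes from *vertical* divisors, those which do not dominate $B$. He also showed that a smooth irreducible vertical divisor $D$ does contribute when
$$h^1(\mathcal O_D)=h^2(\mathcal O_D)=h^3(\mathcal O_D)=0.$$
Let $\mathcal D$ be the set of these divisors. Omitting prefactors, as in [G], the superpotential is
$$S(z)=\sum_{D\in\mathcal D}e^{2\pi i\,D\cdot z},\qquad z\in H_2(X,\mathbb C).$$
A divisor class contains at most one member of $\mathcal D$. Hence the sum converges when $\operatorname{Im}z$ is the cube of a Kähler class.

Grassi [G] asked when $\mathcal D$ is finite, and proved that it is when $B$ is Fano and $\pi$ is equidimensional. On the other hand, in the example of [DGW] the set $\mathcal D$ is infinite, and $S$ is essentially the theta function of $E_8$. We are led to two questions: how can $\mathcal D$ be infinite, and must $S$ then be modular?

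**Theorem A.** *The set $\mathcal D$ is a finite union of orbits of the group of automorphisms of $X$ which descend to $B$ and preserve the section.*

We say that $X$ is of *product type* if it is birational to $(Y_1\times Y_2)/G$. Here the $Y_i$ have positive dimension and Kodaira dimension zero, and $G$ is a finite group acting on both.

The *narrow Mordell–Weil lattice* $L$ of a rational elliptic surface consists of the sections which meet the identity component of every fiber. With the height pairing, it is the orthogonal complement of a root sublattice of $E_8$ [Sh]. Put
$$\theta_L(\tau,\zeta)=\sum_{P\in L}e^{\pi i\tau\langle P,P\rangle+2\pi i\langle P,\zeta\rangle}.$$

**Theorem B.** *Assume that $X$ is not of product type and that $\mathcal D$ is infinite.*

*(B.1) There are a fibration $\varphi:B\to\mathbb P^1$ and a rational elliptic surface $\mathcal A\to\mathbb P^1$ whose generic fiber acts faithfully on the generic fiber of $\Phi=\varphi\circ\pi$. Moreover $X$ has a dominant, generically finite rational map to a fiber product $\mathcal A\times_{\mathbb P^1}Y$.*

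*(B.2) The narrow Mordell–Weil lattice $L\subset E_8$ of $\mathcal A$ acts biregularly on $X$, and $\mathcal D$ is a finite union of $L$-orbits.*

*(B.3) Let $F$ be the fiber class of $\Phi$, and let $\tau=F\cdot z$. Then*
$$S(z)=S_0(z)+\sum_{j=1}^s e^{2\pi i\,D_j\cdot z}\,\theta_L\big(m_j\tau,\ \zeta_j(z)\big).$$
*Here $S_0$ is a finite sum of exponentials, $D_j\in\mathcal D$, the $m_j$ are positive integers, and the $\zeta_j$ are linear in $z$.*

We do not assume that $\pi$ is equidimensional. The proofs also apply to rigid divisors with normal crossings, which [G] proposes to include.

The main external input is F. Xu's proof of the cone conjecture for the base, in the preprints [X1], [X2]. For surfaces, the finiteness of $(-1)$-curves up to automorphisms is due to Totaro [T]. On a threefold, rigid divisors need not be finite up to automorphisms (6.3), and the condition on the singularities of $D$ is essential.

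The 4-fold of [DGW] is itself a fiber product; see also [CL]. Theta functions arising from singular divisors appear in [GKMMS], and infinite families of non-rigid divisors with $\chi(\mathcal O_D)=1$ in [AAGGL]. For the horizontal divisors of M-theory we obtain only a conditional statement (2.4).

In §1 we construct a group $\Gamma$ of automorphisms of $X$, and in §2 we prove Theorem A. In §3 we show that an element of $\Gamma$ with exponential growth forces product type. In §4 and §5 we treat the remaining groups and prove Theorem B. Examples and a summary are in §6.

## §1. Technicalities

All varieties are complex and projective.

**Definition 1.0.** Throughout, $X$ is a smooth 4-fold with $K_X\sim0$ and $h^i(\mathcal O_X)=0$ for $0<i<4$. The morphism $\pi:X\to B$ is an elliptic fibration with a section $\sigma$, over a smooth rationally connected threefold. (Rational connectedness is automatic if $X$ is simply connected [BDS, 5.1].)

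By [N, 2.1] and [G, 1.1], there is a crepant birational morphism from $X$ to a Weierstrass model
$$W:\ y^2=x^3+fx+g,\qquad f\in H^0(-4K_B),\quad g\in H^0(-6K_B).$$

Write $\kappa=\kappa(B,-K_B)\ge0$. If $\kappa\ge1$, fix a prime divisor $M$ which moves in a pencil and is a component of some $G_0\in|-mK_B|$. For three general constants $\lambda_i$, let $\Theta_i=\operatorname{div}(f^3+\lambda_ig^2)$, and put $\Delta_0=\frac1{36}(\Theta_1+\Theta_2+\Theta_3)$. Define
$$\Delta=\Delta_0\ \text{ if }\kappa=0,\qquad \Delta=(1-m\epsilon)\Delta_0+\epsilon G_0\ \text{ if }\kappa\ge1,$$
with $\epsilon>0$ small and rational. Then $K_B+\Delta\sim_{\mathbb Q}0$, and $\Delta\ge\epsilon M$ when $\kappa\geq1$.

**Lemma 1.1.** *The pair $(B,\Delta)$ is klt.*

*Proof.* It suffices to treat $\Delta_0$. Take a log resolution $B'\to B$ of the ideal $(f^3,g^2)$. The moving parts of the $\Theta_i$ are free on $B'$. So we need only check that $n<12(k+1)$ for each prime divisor of $B'$, where $n$ is the order of the ideal and $k$ is the coefficient in $K_{B'/B}$.

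Suppose that this fails, and let $t$ be a local equation of the divisor. The substitution $x=t^{2(k+1)}x'$, $y=t^{3(k+1)}y'$ gives a Weierstrass equation whose coefficients are regular at its generic point. The holomorphic 4-form of $X$ becomes a unit times
$$t^{-1}\,\frac{dx'}{y'}\wedge\operatorname{vol}_{B'}.$$
This is impossible, since the form has no pole along any divisor over $X$. ∎

Let $E_1,\dots,E_N$ be the prime divisors of $X$ whose images in $B$ have codimension at least 2.

**Lemma 1.2.** *There is a group $\Gamma\subset\operatorname{Aut}(X)$ which preserves $\sigma(B)$ and each $E_j$, and which descends to a subgroup of finite index of $\operatorname{Aut}(B,\Delta)$ preserving every component of $\Delta$.*

*Proof.* Let $\gamma\in\operatorname{Aut}(B)$ preserve every component of $\Delta$. The three sections $f^3+\lambda_ig^2$ are eigenvectors of $\gamma^*$, so $\gamma^*$ is a scalar on the span of $f^3$ and $g^2$. We can therefore write $\gamma^*f=af$ and $\gamma^*g=bg$, with $a^3=b^2\ne0$. If $u^2=b/a$, then $u^4=a$ and $u^6=b$. Hence $\gamma$ lifts to an automorphism of $W$ preserving the zero section.

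The group of all these lifts permutes the projective crepant resolutions of $W$, which are finite in number [BCHM, 1.1.5]. A subgroup of finite index thus lifts to $X$ and preserves each $E_j$. ∎

We will freely replace $\Gamma$ by subgroups of finite index.

Call a prime divisor $D\subset X$ *admissible* if it is vertical, $(X,D)$ is log canonical, and $h^0(\mathcal O_X(D))=1$. The members of $\mathcal D$ are admissible, because $h^3(\mathcal O_D)=h^0(\mathcal O_X(D))-1$. Fix an ample divisor $H_X$ on $X$.

**Lemma 1.3.** *Let $D$ be admissible.*

*(1.3.1) $D+16H_X$ is nef.*

*(1.3.2) With finitely many exceptions, $D=\pi^*C-\sum a_jE_j$, where $C=\sigma^*D$ is a prime divisor and the $a_j$ are non-negative integers.*

*(1.3.3) The $a_j$ are bounded independently of $D$.*

*Proof.* The pair $(X,\frac12D)$ is klt. Its negative extremal rays are spanned by curves $\ell$ with $\frac12D\cdot\ell\ge-8$ [KM, 3.7]. This gives (1.3.1).

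Discard the $E_j$ and the divisors over the discriminant, and put $C=\pi(D)$. Then $\pi^*C=D+\sum a_jE_j$. The morphism $\pi$ is smooth along the section, so the $E_j$ do not meet the section. This gives (1.3.2).

For a curve $\ell$ in a fiber of $\pi$ we have $\sum a_jE_j\cdot\ell\le16H_X\cdot\ell$. If the $a_j$ were unbounded, a normalized limit would be a nonzero effective $\mathbb R$-divisor $E$, supported on $\bigcup E_j$, with $E\cdot\ell\le0$ for all such $\ell$.

A fiber which meets $E$ is connected, and contains a point of the section, which lies outside $E$. It therefore contains a curve which meets $E$ and is not contained in $E$. This is a contradiction. ∎

Let $V=N^1(B)_{\mathbb R}$, and fix an ample divisor $H$ on $B$. For $u\in V$ put
$$q_u(x,y)=u\cdot x\cdot y,\qquad V_u=V/\ker q_u.$$

**Observation 1.4.** We use the Hodge index theorem in two forms.

(1.4.1) The form $q_H$ has signature $(1,\dim V-1)$. Thus, if $uH^2$ and $vH^2$ are positive, $u^2H$ and $v^2H$ are non-negative, and $uvH=0$, then $u$ and $v$ are proportional.

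(1.4.2) Let $u\ne0$ be a limit of positive multiples of classes of prime divisors, for example a nef class. Then $q_u$ has exactly one positive square. An automorphism fixing $u$ acts on $V_u$ as an isometry.

If this automorphism is unipotent, with logarithm $N$, then $N^3=0$ on $V_u$. Moreover $N^2=0$ on $V_u$ only if $N=0$ there. Both statements hold for every nilpotent element of $\mathfrak{so}(1,n)$.

## §2. The nef cone of the base and the superpotential

**Theorem 2.1 (Xu [X2, 1.3, 1.6]).** *Let $(B,\Delta)$ be a rationally connected $\mathbb Q$-factorial klt Calabi–Yau pair of dimension 3. Every nef $\mathbb Q$-divisor on $B$ is semiample. The effective nef cone is the union of the $\operatorname{Aut}(B,\Delta)$-translates of a rational polyhedral cone.*

This is unconditional in dimension 3. For $\kappa\ge1$, which is all that Theorem B needs, it already follows from [X1], together with [Lo, 4.1] and log abundance.

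Taking the convex hull of finitely many translates, we obtain a rational polyhedral cone $\Pi$ such that $\Gamma\cdot\Pi$ is the cone $\operatorname{Nef}^+(B)$ spanned by the rational nef classes.

**Theorem 2.2 (Looijenga [Lo, 4.14]).** *In this situation, let $\xi$ be a rational linear form which is positive on the nonzero nef classes. Then*
$$\Sigma=\{x\in\operatorname{Nef}^+(B):\ \xi(\gamma x)\ge\xi(x)\text{ for all }\gamma\in\Gamma\}$$
*is a rational polyhedral cone whose translates cover $\operatorname{Nef}^+(B)$.*

Our divisors are not nef, but by (1.3.1) they lie at bounded distance from the nef cone. This turns out to be enough.

**Proposition 2.3.** *Let $\mathcal C\subset\operatorname{Pic}(B)$ be a $\Gamma$-invariant set of effective classes. Assume that, for a fixed divisor $H_0$, the class $c+H_0$ is nef for all $c\in\mathcal C$. Then for every infinite sequence $c_k$ in $\mathcal C$ there are $i<j$ and $\gamma_i,\gamma_j\in\Gamma$ such that $\gamma_jc_j-\gamma_ic_i$ is effective (possibly zero).*

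*Proof.* Take $\xi(x)=x\cdot H^2$. It has non-negative integral values on $\mathcal C$, so we may assume that each $c_k$ minimizes $\xi$ in its orbit. Let $\lambda_1,\dots,\lambda_p$ be integral linear forms such that the inequalities $\lambda_a\ge0$ define the facets of $\Sigma$. We claim that each $\lambda_a(c_k)$ is bounded below.

If the facet lies in the boundary of the nef cone, then $\lambda_a\geq0$ on the whole nef cone. Hence $\lambda_a(c_k)\ge-\lambda_a(H_0)$.

Otherwise the facet meets the ample cone. The forms $\xi\circ\gamma$ are lattice points in the dual of the nef cone. So near an ample class only finitely many of the inequalities defining $\Sigma$ are relevant. It follows that $\lambda_a$ is a positive multiple of some $\xi\circ\gamma-\xi$, and then $\lambda_a(c_k)\ge0$. This proves the claim.

The semigroup $\Sigma\cap\operatorname{Pic}(B)$ is generated by finitely many semiample classes. So there is an $n>0$ such that $ny$ is effective for all its elements $y$. Pass to a subsequence on which $c_k$ is constant modulo $n\operatorname{Pic}(B)$ and every $\lambda_a(c_k)$ is non-decreasing. Then $(c_j-c_i)/n\in\Sigma\cap\operatorname{Pic}(B)$ for $i<j$. ∎

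*Proof of Theorem A.* We show that the admissible divisors form finitely many $\Gamma$-orbits. Suppose that $D_k$ is an infinite sequence of admissible divisors in distinct orbits. By (1.3) we may assume that
$$D_k=\pi^*C_k-\sum a_jE_j,$$
with the same $a_j$ for all $k$.

Apply (2.3) to the classes $\sigma^*D$ of admissible divisors, with $H_0=16\sigma^*H_X$. After moving two terms within their orbits, we obtain $D_j\sim D_i+\pi^*Z$ with $Z\ge0$. But $D_j$ is prime and is the only member of its linear system. Hence $D_j=D_i$, a contradiction. ∎

**Remark 2.4.** If the cone conjecture holds for the nef cone of $X$, the same proof works directly on $X$, and gives Theorem A for the horizontal divisors as well. We do not prove that conjecture here.

## §3. The products

The first case is known; see [FX, §2]. We include a short proof.

**Proposition 3.1.** *If $\kappa=0$, then $X$ is of product type.*

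*Proof.* The sections $f^3$ and $g^2$ are linearly dependent, so all the smooth fibers are isomorphic to one elliptic curve $T$. Their isomorphisms with $T$, preserving the origin, form a finite étale cover of $B\setminus\operatorname{Supp}\Delta$. Let $Y$ be a smooth model of a component, with Galois group $G$. Then $X$ is birational to $(Y\times T)/G$.

Pulling back the 4-form shows that $\kappa(Y)\ge0$. Logarithmic Kodaira dimension is invariant under étale covers, so
$$\kappa(Y)\le\kappa(B,K_B+\Delta_{\rm red})\le\kappa(B,\Delta)=0.\qquad∎$$

**From now on we assume that $\kappa\ge1$.**

The use of nef eigenvectors to find an invariant fibration is familiar from [OS] and [Le]. In our situation the divisor $M$ supplies the semiampleness that this method needs.

**Proposition 3.2.** *If some $\gamma\in\Gamma$ has an eigenvalue on $V$ of modulus different from 1, then $X$ is of product type. More precisely, $X$ is birational to $(Y\times T)/G$, with $T$ an elliptic K3 surface and $Y$ a surface of Kodaira dimension zero.*

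*Proof.* By the Perron–Frobenius theorem for cones, there are nonzero nef classes $D_\pm$ with $\gamma D_\pm=\lambda_\pm^{\pm1}D_\pm$ and $\lambda_\pm>1$. We first claim:

(3.2.1) *If a prime divisor $M'$ satisfies $M'^2H\ge0$ and is preserved by a power of $\gamma$, then $M'D_+D_->0$.*

Indeed, $D_\pm$ is not proportional to $M'$, so $M'D_\pm H>0$ by (1.4.1). The images of $D_+$ and $D_-$ in $V_{M'}$ are thus nonzero. Their eigenvalues show that they are isotropic and independent. They lie in the same half of the light cone, so their product is positive.

Apply this to $M$. The invariance of $MD_+D_-$ gives $\lambda_+=\lambda_-$. Put $D=D_++D_-$. Every cubic monomial in $D_\pm$ is multiplied under $\gamma$ by an odd power of $\lambda_+$. Therefore
$$D^3=0,\qquad D^2M>0.$$

Let $\nu$ be a resolution of a pencil containing $M$, and let $\widetilde M$ be the free part. Then
$$(\nu^*D+\epsilon\widetilde M)^3\ge3\epsilon D^2M>0,$$
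so $D+\epsilon M$ is big. Write $D+\epsilon M\sim_{\mathbb R}Z\ge0$. For small $\delta>0$, the boundary $\Delta'=\Delta-\delta\epsilon M+\delta Z$ is klt and big, and $K_B+\Delta'\sim_{\mathbb R}\delta D$. By [BCHM, 3.9.2], $D$ is semiample.

Thus $D$ defines a fibration $\psi:B\to S$ onto a surface. A curve is contracted exactly when it is orthogonal to both $D_+$ and $D_-$, so $\gamma$ descends to $S$. The general fiber $\ell$ satisfies $-K_B\cdot\ell\ge\epsilon M\cdot\ell>0$, and is therefore rational.

No nonconstant rational function on $S$ is invariant under a power of $\gamma$. Otherwise a moving component of a general level set in $B$ would contradict (3.2.1).

The general fibers of $X\to S$ are elliptic K3 surfaces with a section. The rational map from $S$ to their coarse moduli space is $\gamma$-invariant, hence constant. So these fibers are all isomorphic to one elliptic K3 surface $T$.

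Only finitely many automorphisms of $T$ preserve its fibration and section. As in (3.1), a component $Y$ of the scheme of isomorphisms with $T$ is generically a Galois cover of $S$, and $X$ is birational to $(Y\times T)/G$. A power of $\gamma$ acts birationally on $Y$.

Again $\kappa(Y)\ge0$. If $\kappa(Y)>0$, the finiteness of pluricanonical representations [U, 14.10] gives a nonconstant function on $Y$ invariant under a power of $\gamma$. Some coefficient of its characteristic polynomial over $\mathbb C(S)$ is then nonconstant and invariant. We have just excluded this. ∎

## §4. Unipotent groups I: *the fibration over $\mathbb P^1$*

In §4 and §5 we assume the hypotheses of Theorem B. By (3.2) and Kronecker's theorem, all the eigenvalues of $\Gamma$ on $V$ are roots of unity. Passing to the congruence subgroup of level 3, we may assume that $\Gamma$ acts unipotently. Its image $\overline\Gamma\subset GL(V)$ is infinite, by Theorem A and (1.3.2).

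Let $\gamma\ne1$ be in $\overline\Gamma$, let $N=\log\gamma$, and let $k$ be the largest integer with $N^k\ne0$. Computations like the next one are standard; compare [LB].

**Lemma 4.1.** *The integer $k$ is even. The class $b=N^kH$ is a positive multiple of the fiber class of a fibration $\varphi:B\to\mathbb P^1$. It spans an extremal ray of the nef cone, which does not depend on $H$. If $k\ge4$, then $q_b$ has rank at least 3.*

*Proof.* Write $\gamma^nH=\sum n^jw_j$, with $w_j=N^jH/j!$. Letting $n\to\pm\infty$, we see that $b$ and $(-1)^kb$ are nef. We have $N^kH'\ne0$ for some ample $H'$. Since $H-\delta H'$ is ample for small $\delta>0$, also $b\ne0$. So $k$ is even.

The polynomial
$$(\gamma^nH)^2\cdot H=H^2\cdot\gamma^{-n}H$$
has degree at most $k$ in $n$. Its coefficient of $n^{2k}$ gives $b^2H=0$. By (2.1), $b$ defines a fibration onto a curve, and this curve is rational. By (1.4.1) the ray of $b$ is extremal. Applying this to a sum of two ample divisors shows that the ray does not depend on $H$.

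If $k\ge4$, the next two coefficients give
$$w_kw_{k-1}H=0,\qquad 2w_kw_{k-2}H+w_{k-1}^2H=0.$$
The classes $w_k$ and $w_{k-1}$ are independent, so $w_{k-1}^2H<0$ by (1.4.1). Hence $q_b(N^{k-2}H,H)>0$. In particular $N^2\ne0$ on $V_b$, and $\dim V_b\ge3$. ∎

In the rest of §4 and in §5, a subvariety of $B$ is called *horizontal* if it dominates $\mathbb P^1$.

**Lemma 4.2.** *Suppose that no component of $\Delta$ is horizontal. Then $B$ has an extremal divisorial contraction whose exceptional divisor $E$ is a $\mathbb P^1$-bundle over a smooth curve, with horizontal rulings.*

*Proof.* By (1.4.1), $M$ is proportional to $b$. The pair $(B,\Delta-\epsilon M)$ is klt, and its log canonical class is $-\epsilon M$. By the cone theorem there is an extremal ray $R$ spanned by a curve $\ell$ with $b\cdot\ell>0$. This curve is not contained in $\Delta$, so
$$K_B\cdot\ell\le-\epsilon M\cdot\ell<0.$$

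Since $\gamma^nH\cdot\ell$ is unbounded, the orbit of $R$ is infinite. If the contraction of $R$ were of fiber type, the cubic form of $B$ would vanish on $R^\perp$, and hence on infinitely many hyperplanes. This is impossible.

By Mori's classification [Mo], the contraction is therefore divisorial. Its exceptional divisor contains curves in the fibers of $\varphi$, and these are not contracted. The only remaining case of the classification is the blow up of a smooth curve. ∎

**Proposition 4.3.** *We always have $k=2$.*

*Proof.* Suppose that $k\ge4$. By (1.4.2),
$$u\cdot b\cdot H=q_u(N^kH,H)=0\tag{4.3.1}$$
for every $\gamma$-invariant class $u$ as in (1.4.2). In particular no $\gamma$-invariant prime divisor is horizontal. Thus (4.2) applies, and the divisor $E$ which it provides is not invariant.

Since $E$ is the only effective divisor in its class, $NE\ne0$. Let $u=N^jE$ be the last nonzero term. It is invariant, and it is the limit of positive multiples of the prime divisors $\gamma^nE$. Also $u^2H\ge0$, because $\gamma^nE\cdot\gamma^{n+1}E\cdot H\ge0$. By (4.3.1) and (1.4.1), $u$ is proportional to $b$.

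As $E$ is contracted to a curve, $q_E$ vanishes identically on the hyperplane $R^\perp$. So $q_E$ has rank at most 2. The same then holds for every $q_{\gamma^nE}$, and for the limit $q_u$. This contradicts (4.1). ∎

**Proposition 4.4.** *The fibration $\varphi$ is the same for all $\gamma\ne1$ in $\overline\Gamma$.*

*Proof.* The Zariski closure $U$ of $\overline\Gamma$ is a unipotent $\mathbb Q$-group. By Malcev's theorem, every element of $U(\mathbb Q)$ has a power in $\overline\Gamma$. So the rays in question form the set
$$\Xi=\{[N^2H]:\ 0\ne N\in\operatorname{Lie}U(\mathbb Q)\}\subset\mathbb P(V).$$
Each of them is an edge of a translate of $\Pi$. Hence $\Xi$ lies in finitely many $\Gamma$-orbits.

Each such orbit is discrete in the induced topology. Indeed, for a rational vector $v$, the stabilizers of $v$ and of $[v]$ in $U$ coincide. Orbits of real algebraic groups are locally closed, so $U(\mathbb R)v\to U(\mathbb R)[v]$ is a homeomorphism. Finally, $\Gamma v$ lies in a lattice.

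A nonempty subset of a finite union of discrete sets has an isolated point, by induction on the number of sets. Let $[b]$ be isolated in $\Xi$. Then the polynomial identity $N^2H\wedge b=0$ holds for all rational $N$ in some nonempty open set. It therefore holds for all $N$. ∎

## §5. Unipotent groups II: *where does $E_8$ come from?*

Let $K=\mathbb C(\mathbb P^1)$. We write $X_K$ and $X_t$ for the generic and the closed fibers of $\Phi=\varphi\circ\pi$, and similarly for $B$.

**Proposition 5.1.** *After passing to a subgroup of finite index, $\Gamma$ is a Zariski dense subgroup of $A(K)$, where $A$ is an abelian variety of dimension 1 or 2 acting faithfully on $X_K$. This action preserves the section and permutes the fibers of $\pi$. There is a morphism $a:X_K\to A$ which is equivariant with respect to an isogeny $A\to A$.*

*Proof.* By (4.4), $\Gamma$ preserves the fibration $\Phi$. Since $\kappa(X)\ge0$, this fibration has at least three singular fibers [VZ, 0.2]. We may thus assume that $\Gamma$ acts trivially on $\mathbb P^1$.

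We have $N^2V\subset\mathbb Rb\subset\ker q_b$. So by (1.4.2), $\Gamma$ acts trivially on $V_b$. By the Hodge index theorem on a general $B_t$, it fixes the numerical class of $H|_{B_t}$.

It then fixes the class of $\sigma(B)+n\pi^*H$ on $X_t$, and this class is big for large $n$. Therefore the ample classes $\gamma H_X|_{X_t}$ have bounded degree, and are finite in number.

It follows that a subgroup of finite index of $\Gamma$ lies in $\operatorname{Aut}^0(X_K)$. This group is an abelian variety, because the fibers are not uniruled. Let $A$ be the identity component of the Zariski closure of $\Gamma$. It preserves the section and permutes the fibers of $\pi$, since $\Gamma$ does.

By the theorem of Nishi and Matsumura [Ma], the homomorphism $A\to\operatorname{Alb}(X_K)$ has finite kernel. In particular $A$ acts with finite stabilizers. As it preserves the surface $\sigma(B_K)$, we have $\dim A\le2$.

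To define $a$, first map $X_K$ to its Albanese torsor. Next map this torsor to $\operatorname{Alb}(X_K)$, by means of a zero-cycle of positive degree. Finally project to $A$, using Poincaré's reducibility theorem. ∎

**Proposition 5.2.** *$A$ is the generic fiber of a rational elliptic surface $\mathcal A\to\mathbb P^1$.*

*Proof.* The map $a$ is surjective and $h^1(\mathcal O_X)=0$. So $A$ has no nonzero constant isogeny factor over $K$.

Suppose that $\dim A=2$. Then $B_K$ is homogeneous under $A$, so no $\Gamma$-invariant divisor of $B$ is horizontal. By (4.2), $B$ contains a $\mathbb P^1$-bundle $p:E\to Z$ with horizontal rulings. Let $E\to Z'$ be the Stein factorization of $\varphi|_E$, and let $C$ be its general fiber.

The space $N^1(E)$ has exactly two isotropic lines, spanned by the ruling and by $K_{E/Z}$. Hence $K_{E/Z}\cdot C=0$. By adjunction and the Hurwitz formula, $C\to Z$ is étale.

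Pull back this family of connected étale covers along a ruling $\ell=p^{-1}(z_0)\to Z'$. Each cover acquires a marked point over $z_0$. Pointed connected étale covers are rigid and have no automorphisms, so the new family is generically constant. Thus, over the rational function field $K'=\mathbb C(\ell)$, there is a nonconstant map from a constant curve to $B_{K'}$.

Passing to Jacobians and dualizing, we obtain a nonzero homomorphism $h$ from $A_{K'}$ to a constant abelian variety. Since $\ell$ is rational, $h(P)$ is a constant point for every $P\in A(K)$. The same is true for all the Galois conjugates of $h$.

Let $A'$ be the quotient of $A$ by the identity component of the intersection of their kernels. It is nonzero and is defined over $K$. The image of $A(K)$ in $A'$ consists of points of canonical height zero. As $A'$ has no constant factor, this image is finite by the Lang–Néron theorem [La, Ch. 6]. This contradicts the density of $\Gamma$.

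So $\dim A=1$. Let $\mathcal A$ be the relatively minimal elliptic surface of $A$. It is dominated by $X$, so $p_g(\mathcal A)=q(\mathcal A)=0$. An elliptic surface with a section and with these invariants is rational. ∎

Let $L\subset A(K)$ be the narrow Mordell–Weil lattice. Let $e\in H_2(X,\mathbb Z)$ be the image of $[A_t]$ under an orbit map $A_t\to X_t$, for general $t$.

**Proposition 5.3.** *For $P\in L$, the translation $t_P$ is a biregular automorphism of $X$. It acts trivially on the sheaves $R^j\Phi_*\mathbb Q$.*

*Proof.* Work over a small disc around any $t_0\in\mathbb P^1$. Since $P$ meets the identity component of the fiber, $P=\exp\xi$ for a holomorphic section $\xi$ of the relative Lie algebra. Over the punctured disc, $\xi$ induces a holomorphic vector field $\xi_X$ on $X$. We show that it extends.

Let $\omega$ be a Kähler form on $X$. Let $\alpha$ be a generator of the invariant relative 1-forms of $\mathcal A$ near $t_0$. Up to a universal constant, the mean of $|\xi_X|^2_\omega$ over any orbit of $A_t$ is
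$$(\omega\cdot e)\,\frac{|\alpha(\xi)|^2}{\int_{A_t}i\,\alpha\wedge\bar\alpha}.$$
The numerator is bounded. The denominator is bounded below, as one sees by integrating only over a neighborhood of the zero section.

Let $\Omega$ be the holomorphic 4-form of $X$. The measure $\Omega\wedge\bar\Omega$ induces an $A_t$-invariant measure on each smooth fiber. It follows that $\xi_X$ is square integrable, and so it extends holomorphically across $X_{t_0}$.

The extended field is tangent to the fibers of $\Phi$, which are compact. Its flow is therefore complete, and at time 1 it extends $t_P$. The flow also gives an isotopy from $t_P$ to the identity over the disc, which proves the last assertion. ∎

**Proposition 5.4.** *There are endomorphisms $N_P$ of $H^2(X,\mathbb Q)$, linear in $P\in L$, such that*
$$t_P^*x=x+N_Px+\tfrac12(x\cdot e)\langle P,P\rangle F.\tag{5.4.1}$$

*Proof.* By (5.3), $L$ acts trivially on the three graded pieces of the Leray filtration of $H^2(X,\mathbb Q)$. The lowest piece is $\mathbb QF$. Hence $N_P=\log t_P^*$ is linear in $P$, $N_P^3=0$, and $N_P^2$ has image in $\mathbb QF$.

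To find the coefficient, let $x$ be a divisor, and take a curve $\ell\subset X$ with $d=F\cdot\ell>0$. The number $t_{nP}^*x\cdot\ell$ is a Weil height of $nP$ over $\mathbb C(\ell)$. It is the height associated with the pull back of $x$ by the orbit map, a divisor of degree $x\cdot e$ on $A$.

On $\mathcal A$ we have $(nP)\cdot(O)=\frac12n^2\langle P,P\rangle-1$ [Sh]. The height of $nP$ with respect to a divisor of degree zero is $O(n)$. Therefore
$$t_{nP}^*x\cdot\ell=\tfrac12\,d\,(x\cdot e)\langle P,P\rangle n^2+O(n).$$
This gives $N_P^2x=(x\cdot e)\langle P,P\rangle F$. ∎

*Proof of Theorem B.* Let $Y\to\mathbb P^1$ be a model of the rational quotient of $X_K$ by $A$. The map $a$ is finite and surjective on each orbit. So $X\dashrightarrow\mathcal A\times_{\mathbb P^1}Y$ is dominant and generically finite. With (5.1) and (5.2), this proves (B.1).

By (5.3), $L$ acts on $X$. It permutes the general fibers of $\pi$, so it preserves $\mathcal D$. Since $L$ has finite index in $A(K)$, the group $\Gamma\cap L$ has finite index in $\Gamma$. Now (B.2) follows from the proof of Theorem A.

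Let $D\in\mathcal D$ and $m=D\cdot e$. The orbits cover $X$, so $m\ge0$.

If $m=0$, then $D+nN_PD$ is effective for all $n\in\mathbb Z$. Hence $N_PD=0$, and $D$ is fixed by $L$. The finitely many such divisors give $S_0$.

If $m>0$, then (5.4.1) shows that the stabilizer of $D$ in $L$ is trivial. Define $\zeta(z)\in L\otimes\mathbb C$ by $\langle P,\zeta(z)\rangle=N_PD\cdot z$. By (5.4.1), the orbit of $D$ contributes exactly
$$e^{2\pi i\,D\cdot z}\,\theta_L(m\tau,\zeta(z)).$$
This proves (B.3). ∎

**Corollary 5.5.** *Assume that $X$ is not of product type.*

*(5.5.1) If $B$ has no morphism onto $\mathbb P^1$, the superpotential is a finite sum.*

*(5.5.2) If $\mathcal D$ is infinite, the number of $D\in\mathcal D$ with $D\cdot H_X^3\le T$ is asymptotic to $cT^{r/2}$, where $c>0$ and $r=\operatorname{rank}L\le8$. The rays of these divisors accumulate only at the ray of $F$.*

*(5.5.3) If $\mathcal D$ is infinite, $S$ extends holomorphically to the half-space $\operatorname{Im}(F\cdot z)>0$.*

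*Proof.* Use (B.1), (B.3) and (5.4.1), and count lattice points in ellipsoids. ∎

## §6. Examples

**Example 6.1.** *(Every narrow lattice of positive rank occurs.)* Let $\mathcal A$ be a rational elliptic surface with infinitely many sections, and let $B=\mathcal A\times\mathbb P^1$. The general Weierstrass model over $B$ is smooth. It equals $\mathcal A\times_{\mathbb P^1}Y$, where $Y$ is a Weierstrass model over $\mathbb P^1\times\mathbb P^1$ with $f$ and $g$ of bidegrees $(4,8)$ and $(6,12)$.

Each section of $\mathcal A$ gives a vertical divisor isomorphic to $Y$. It belongs to $\mathcal D$, because $\mathcal O(-1,-2)$ has no cohomology. It has $m=1$, so its orbit contributes $\theta_L(\tau,\zeta)$ times an exponential. For general $\mathcal A$ we have $L=E_8$, and this is the example of [DGW]. ◇

**Example 6.2.** *(Products must be excluded.)* Let $S$ be the blow up of $\mathbb P^2$ at the ten nodes of a general rational sextic. Let $Y\to S$ be the K3 double cover branched along the strict transform $R$ of the sextic. Let $T$ be a general elliptic K3 surface, with the involution $-1$. Blowing up the singular locus of $(Y\times T)/\mathbb Z_2$ gives a 4-fold $X\to S\times\mathbb P^1$ as in (1.0).

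A $(-1)$-curve meeting $R$ transversally gives a smooth divisor birational to $(\mathbb P^1\times T)/\mathbb Z_2$. This divisor has no holomorphic forms of positive degree, so it belongs to $\mathcal D$.

The group $\operatorname{Aut}(S)$ acts on $K_S^\perp$, which has signature $(1,9)$, as a subgroup of finite index of the orthogonal group [CD]. So the rays of these divisors have infinitely many accumulation points, and (5.5.2) fails. ◇

**Example 6.3.** *(The singularities of $D$ matter.)* Let $B$ be the blow up of $\mathbb P^3$ at the eight base points of a general net of quadrics. Let $X$ be a general Weierstrass model over $B$.

The Mordell–Weil group of $B\to\mathbb P^2$ moves the exceptional planes to infinitely many rigid prime divisors, and their pull backs to $X$ are rigid. But the nef cone of $B$ is rational polyhedral [P], so $\operatorname{Aut}(B)$ acts on $V$ through a finite group. These divisors therefore form infinitely many orbits. By §2, only finitely many of them are admissible. ◇

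**Table 6.4.** In every case the number of orbits is finite.

| $\kappa(B,-K_B)$ | Image of $\Gamma$ in $GL(V)$ | Conclusion |
|---|---|---|
| $\ge1$ | finite | the superpotential is a finite sum |
| $\ge1$ | infinite, virtually unipotent | finite sum, or theta functions of $L\subset E_8$ |
| $\ge1$ | not virtually unipotent | $X$ is birational to $(\text{surface}\times\text{K3})/G$ |
| $0$ | any | $X$ is birational to $(\text{3-fold}\times\text{elliptic curve})/G$ |
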